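# Properness after a Cohen real, and Martin's Maximum for constructible posets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove in ZFC that a poset which is still proper after adding one Cohen real is $\aleph_2$-cc below a dense set of conditions. We deduce that Habič's grounded Proper Forcing Axiom, previously obtained from a supercompact cardinal, is equiconsistent with ZFC. So is grounded Martin's Maximum: $L$ has a proper forcing extension in which Martin's Maximum holds for constructible posets of every size. These axioms allow an arbitrarily large continuum and do not imply the grounded Martin's Axiom. If posets constructible from a subset of $\omega_1$ are admitted, the strength becomes exactly one inaccessible cardinal.

## 1. Introduction

Write $\mathrm{FA}(Q)$ if any $\aleph_1$ dense subsets of $Q$ are met by a filter. Call $Q$ *ssp* if it preserves stationary subsets of $\omega_1$. The axiom $\mathrm{MM}(\omega_1)$ asserts $\mathrm{FA}(Q)$ for all ssp posets of size at most $\aleph_1$.

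Habič [9] introduced the grounded forcing axioms. The axiom grPFA says that $V$ is a proper forcing extension of some $W$, and that $\mathrm{FA}(Q)$ holds for every $Q\in W$ which is proper in $V$. Replacing "proper" by "ssp" gives grMM. Replacing it by "ccc", and allowing fewer than $\mathfrak c$ dense sets, gives grMA.

### Previous results

Habič forced $\mathrm{grPFA}+\neg\mathrm{MA}$ from a supercompact cardinal and raised the problem of how much of the strength of PFA survives grounding. He asked whether grPFA implies $\mathfrak c=\aleph_2$, and whether it implies grMA.

Shelah obtained $\mathrm{MM}(\omega_1)$ from an inaccessible [12, III.4.3]. Dobrinen, Krueger, Marun, Mota and Zapletal [4] removed the inaccessible. Hamkins and Johnstone [10] obtained PFA and SPFA for $\aleph_2$-preserving posets of any size from a strongly unfoldable cardinal.

The underlying problem is which old posets can be proper in an extension.

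- Yoshinobu [15] showed that every nontrivial extension destroys the properness of some poset.
- By an argument of Shelah presented in [9], a countably distributive poset collapsing $\omega_2$ is improper after any ccc forcing that adds a real.
- Gitman [8] showed that under CH the old $\mathcal P(\omega)/\mathrm{fin}$ stays proper after adding a Cohen real. Shelah [13] showed that it does not under hypotheses which include $\mathfrak h<\mathfrak c$.

### New results

Our first theorem applies to all posets.

**Theorem A.** *Let $c$ be a Cohen real over $W$. If $Q\in W$ is proper in $W[c]$, then in $W$ the conditions below which $Q$ is $\aleph_2$-cc are dense. In particular, $Q$ preserves all cofinalities over $W$.*

For example, $\mathrm{Add}(\kappa,1)^W$ is improper in $W[c]$ for every regular $\kappa\ge\omega_2$. With Gitman's result, $(\mathcal P(\omega)/\mathrm{fin})^W$ is proper in $W[c]$ if and only if CH holds.

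The bound $\aleph_2$ is optimal: the club forcing of Section 5 is nowhere ccc and stays proper in every extension with the same $\omega_1$. Lottery sums show that passing to a dense set is necessary.

**Theorem B.** *Every model $W$ of ZFC has a proper forcing extension $V$ such that:*

1. *$\mathrm{FA}(Q)$ holds in $V$ for every $Q\in W$ which is proper in $V$.*
2. *If $0^\sharp$ does not exist in $W$, then $\mathrm{FA}(Q)$ holds in $V$ for every $Q\in W$ which is ssp in $V$.*

*Hence grPFA and grMM are equiconsistent with ZFC.*

The next theorem answers both of Habič's questions on grPFA negatively.

**Theorem C.** *The conclusions of Theorem B persist after adding any number of Cohen reals to $V$. So $\mathrm{grPFA}+\mathrm{grMM}$ is consistent with an arbitrarily large continuum, regular or singular. It is also consistent, relative to ZFC, with the failure of grMA.*

For $W=L$, Theorem B cannot be extended to allow parameters.

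**Theorem D.** *The statement "$\mathrm{FA}(Q)$ holds for every ssp poset $Q$ that lies in $L[a]$ for some $a\subseteq\omega_1$" is equiconsistent with an inaccessible cardinal.*

### Standard facts

Properness is equivalent to preserving stationary subsets of $[\Lambda]^\omega$ for all $\Lambda$. Consequently, if $Q\in V$ is proper (or ssp) in a proper extension of $V$, then it is proper (or ssp) in $V$.

We use Jensen's covering theorem [11, Chapter 18]: if $0^\sharp$ does not exist, then every uncountable set of ordinals is contained in a constructible set of the same cardinality. In that case every singular cardinal $\mu$ is singular in $L$ and satisfies $\mu^+=(\mu^+)^L$. If $\mu$ is also a strong limit, then $2^\mu=\mu^+$. Set forcing does not add $0^\sharp$.

## 2. A stationary set that detects failures of covering

A *slalom of $W$* is a function $\varphi\in W$ whose values have size at most $\aleph_1$ in $W$. It *covers* $f$ if $f(i)\in\varphi(i)$ for all $i\in\operatorname{dom}f$.

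**Theorem 2.1.** *Let $\lambda$ be an uncountable cardinal of $W$, let $\Lambda=(2^\lambda)^W$, and let $c$ be Cohen over $W$. In $W[c]$ there is a stationary $S_\lambda\subseteq[\Lambda]^\omega$ with the following property. Suppose $U\supseteq W$ is a model of ZFC over which $c$ is Cohen, and $S_\lambda$ is stationary in $U[c]$. Then every $f:\lambda\to\lambda$ in $U$ is covered by a slalom of $W$.*

The idea of reading stationarily many countable sets off a new real goes back to Abraham–Shelah [1], Gitik [7] and Veličković [14]. A different route from a strong form of properness to the $\aleph_2$-cc appears in Asperó–Mota [2].

We will build a generic countable set which contains indices for slaloms that bound what can be forced into that same set. Lemma 2.2 resolves this self-reference.

### Patterns

Work in $W$. Enumerate the functions $\lambda\to[\lambda]^{\le\omega_1}$ as $\langle\varphi_\xi:\xi<\Lambda\rangle$.

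A *pattern* is a pair $s=(\delta,e)$, where $\delta<\omega_1$ and $e$ is a finite increasing partial function from $\delta$ to $\Lambda$. Put $\operatorname{ran}s=\operatorname{ran}e$. Write $(\delta',e')\le(\delta,e)$ if $\delta'=\delta$ and $e'\supseteq e$. A set $X\subseteq\Lambda$ *realizes* $(\delta,e)$ if it has order type $\delta$ and its increasing enumeration extends $e$.

For $\mathcal Z\subseteq[\Lambda]^\omega$, let $P(\mathcal Z)$ be the poset of patterns realized by members of $\mathcal Z$. For $s=(\delta,e)\in P(\mathcal Z)$, define
$$\operatorname{cl}_{\mathcal Z}(s)=\bigl\{j<\Lambda:\{t\in P(\mathcal Z):j\in\operatorname{ran}t\}\text{ is dense below }s\bigr\}.$$

This set is countable. Otherwise it has a subset $\{j_n:n<\omega\}$ of order type $\delta+1$. Choose $s\ge t_0\ge t_1\ge\cdots$ with $j_n\in\operatorname{ran}t_n$. The union of the corresponding functions is an increasing partial function on $\delta$ whose range contains every $j_n$. This is impossible.

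For $i<\lambda$, put
$$\psi_{\mathcal Z,s}(i)=\lambda\cap\bigcup\bigl\{\operatorname{cl}_{\mathcal Z}(t):t\in P(\mathcal Z),\ t\le s,\ \operatorname{ran}t=\operatorname{ran}s\cup\{i\}\bigr\}.$$
There are only countably many such $t$, so $\psi_{\mathcal Z,s}(i)$ is countable.

Call $s$ *good for $\mathcal Z$* if there are $t\le s$ in $P(\mathcal Z)$ and $\xi\in\operatorname{ran}t$ such that
$$\psi_{\mathcal Z,s}(i)\subseteq\varphi_\xi(i)\quad\text{for all }i<\lambda.\tag{1}$$

Given $F:[\Lambda]^{<\omega}\to[\Lambda]^\omega$, call $X$ *$F$-closed* if $F(u)\subseteq X$ for all finite $u\subseteq X$.

**Lemma 2.2.** *For every such $F$ there is a nonempty family $\mathcal Z$ of countable $F$-closed sets such that every $s\in P(\mathcal Z)$ is good for $\mathcal Z$.*

*Proof.* Suppose not. Let $\mathcal Z_0$ consist of all countable $F$-closed sets. If $\mathcal Z_\alpha\neq\emptyset$, choose $s_\alpha\in P(\mathcal Z_\alpha)$ which is not good for $\mathcal Z_\alpha$. Obtain $\mathcal Z_{\alpha+1}$ by removing all sets that realize $s_\alpha$. Take intersections at limits. The process ends with the empty family, and the $s_\alpha$ are pairwise distinct.

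At most $\aleph_1$ patterns have a given range. So for each finite $u\subseteq\Lambda$ there is $h(u)<\Lambda$ such that
$$\varphi_{h(u)}(i)=\bigcup\{\psi_{\mathcal Z_\alpha,s_\alpha}(i):\operatorname{ran}s_\alpha=u\}\quad\text{for all }i<\lambda.$$

Take $X\in\mathcal Z_0$ closed under $h$. For some $\alpha$, the set $X$ belongs to $\mathcal Z_\alpha$ and realizes $s_\alpha$. Then $\xi=h(\operatorname{ran}s_\alpha)\in X$, so $X$ realizes some $t\le s_\alpha$ with $\xi\in\operatorname{ran}t$. Thus $s_\alpha$ is good for $\mathcal Z_\alpha$, a contradiction. ∎

### Proof of Theorem 2.1

In $W$, choose for each $F$ a family $\mathcal Z$ as in Lemma 2.2. Choose also a countable $N\prec H(\chi)$, with $\chi$ large, containing $\lambda$, $F$, $\mathcal Z$ and $\langle\varphi_\xi:\xi<\Lambda\rangle$. Put $P_F=P(\mathcal Z)\cap N$. Fix enumerations by $\omega$, allowing repetitions, of $P_F$ and of the set of extensions in $P_F$ of each condition.

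Regard $c$ as an element of $\omega^\omega$. Let $t_0$ be the $c(0)$-th element of $P_F$, and let $t_{n+1}$ be the $c(n+1)$-th extension of $t_n$. If $c$ is Cohen over $U\supseteq W$, this sequence meets every dense subset of $P_F$ in $U$. In $W[c]$ define
$$X_F=\bigcup_n\operatorname{ran}t_n,\qquad S_\lambda=\{X_F:F\in W\}.$$

**$S_\lambda$ is stationary in $W[c]$.** Suppose $s\in P_F$, $u\subseteq\operatorname{ran}s$ and $j\in F(u)$. Then $j\in N$, and every member of $\mathcal Z$ realizing $s$ contains $j$. By elementarity, some $t\le s$ in $P_F$ has $j$ in its range. By genericity, $X_F$ is therefore $F$-closed. Since Cohen forcing is ccc, every club of $[\Lambda]^\omega$ in $W[c]$ contains all countable $F$-closed sets for some $F\in W$. So it meets $S_\lambda$.

**An uncovered function destroys $S_\lambda$.** Suppose $f:\lambda\to\lambda$ in $U$ is covered by no slalom of $W$. Define $f^*:\Lambda\to\lambda$ in $U$ by
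$$f^*(\xi)=\min\{i:f(i)\notin\varphi_\xi(i)\}.$$
It suffices to show that no $X_F$ is closed under both $f$ and $f^*$.

Fix $F$, with its $\mathcal Z$ and $N$. Say that $t\in P_F$ *omits* $j$ if no extension of $t$ in $P_F$ has $j$ in its range. If some $t_n$ omits $j$, then $j\notin X_F$. Let $D\in U$ be the set of $t\in P_F$ which omit $f^*(\xi)$ for some $\xi\in\operatorname{ran}t$, or omit $f(i)$ for some $i\in\lambda\cap\operatorname{ran}t$. We show that $D$ is dense.

Let $s\in P_F$. By goodness and elementarity, there are $t\le s$ in $P_F$ and $\xi\in\operatorname{ran}t$ satisfying (1). Put $i=f^*(\xi)$ and $j=f(i)$. If $t$ omits $i$, then $t\in D$.

Otherwise some $t'\le t$ in $P_F$ has $i$ in its range. Restrict $t'$ to a pattern $s'$ with range $\operatorname{ran}s\cup\{i\}$. Then $s'\in P_F$ and $s'\le s$. Since $j\notin\varphi_\xi(i)$, (1) gives $j\notin\operatorname{cl}_{\mathcal Z}(s')$. If $j\notin N$, then $s'$ omits $j$. If $j\in N$, then by elementarity some extension of $s'$ in $P_F$ omits $j$. In both cases $s$ has an extension in $D$.

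Hence some $t_n$ lies in $D$, and $X_F$ is not closed under both functions. ∎

## 3. From covering to chain conditions

Work in $W$. Let $B$ be the Boolean completion of $Q$, and identify conditions with their images in $B$. Say that $Q$ *has covering at $\lambda$* if it forces that every function $\lambda\to\lambda$ is covered by a slalom of $W$. The same then holds for functions between any two sets in $W$ of size at most $\lambda$. Such a $Q$ preserves all cardinals in $[\omega_2,\lambda]$, since a collapsing map cannot be covered.

Call a subalgebra $A\subseteq B$ *closed* if it is closed under joins of at most $\aleph_1$ elements. If $\nu^{\aleph_1}=\nu$ is infinite, every subset of $B$ of size at most $\nu$ lies in a closed subalgebra of size at most $\nu$.

A nonzero $b\in B$ *tames* $A$ if every $\Gamma\subseteq A$ has a subset $\Gamma'$ of size at most $\aleph_1$ with
$$b\wedge\bigvee\Gamma=b\wedge\bigvee\Gamma'.$$
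The following are immediate.

- Taming passes to smaller nonzero elements and to joins of at most $\aleph_1$ elements.
- If $b$ tames a closed $A$, then $A{\restriction}b=\{a\wedge b:a\in A\}$ is a complete subalgebra of $B{\restriction}b$.
- The element $b$ tames $B$ if and only if $B{\restriction}b$ is $\aleph_2$-cc.

The next lemma localizes the proof of Bukovský's theorem [3, 5].

**Lemma 3.1.** *If $Q$ has covering at some uncountable $\lambda\ge2^{|A|}$, then the elements taming $A$ are dense.*

*Proof.* Let $H\subseteq B$ be generic. For $\Gamma\subseteq A$ in $W$, let $f(\Gamma)$ be an element of $\Gamma\cap H$ if there is one, and $0$ otherwise. Densely many $b$ force that some specific slalom $\varphi$ covers $f$. Such a $b$ tames $A$, with $\Gamma'=\Gamma\cap\varphi(\Gamma)$. ∎

**Proof of Theorem A.** Let $H\subseteq Q$ be generic over $W[c]$, containing any given condition. Then $c$ is Cohen over $W[H]$, and every $S_\lambda$ is stationary in $W[H][c]$. By Theorem 2.1, $Q$ has covering at every uncountable $\lambda$. Apply Lemma 3.1 with $A=B$. ∎

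Theorem 2.1 applies to arbitrary outer models, so it also characterizes forcing extensions.

**Corollary 3.2.** *Let $W$ be an inner model of $U$, both satisfying ZFC. The following are equivalent.*

1. *$U$ is a set-generic extension of $W$.*
2. *For some infinite $\theta$ and some $g\subseteq\mathrm{Col}(\omega,\theta)$ generic over $U$, every stationary subset of any $[\Lambda]^\omega$ in $W[g]$ is stationary in $U[g]$.*

*Proof.* Given (1), choose $\theta$ so that the forcing is countable in $W[g]$.

Given (2), factor $g$ as $g'\times c$ and apply Theorem 2.1 to $W[g']\subseteq U[g']$. Every function in $U$ from an ordinal to the ordinals is covered by a slalom of $W[g']$. It is therefore covered by a function in $W$ with values of size at most $(\theta^+)^W$. Bukovský's theorem [3, 5] says that such a uniform bound implies (1). ∎

The following compactness lemma lets us avoid an inaccessible cardinal in Theorem B(2).

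**Lemma 3.3.** *Suppose $0^\sharp$ does not exist, $\mu=\beth_{\omega_3}$, and $Q$ has covering at every uncountable $\lambda<\mu$. Then every $Y\subseteq B$ of size at most $\mu$ lies in a closed subalgebra of size at most $\mu$ whose taming elements are dense.*

*Proof.* The cardinal $\mu$ is a strong limit of cofinality $\omega_3$. So there is an increasing sequence $\langle A_j:j<\omega_3\rangle$ of closed subalgebras of size less than $\mu$ whose union $A$ contains $Y$. The algebra $A$ is closed. By Lemma 3.1, choose maximal antichains $T_j$ of elements taming $A_j$.

Let $H$ be generic, and let $b_j\in T_j\cap H$. The cardinals $\omega_3^W$ and $\omega_4^W$ are preserved. By Jensen's theorem, $\{b_j:j<\omega_3^W\}$ is therefore contained in a set in $W$ of size $\omega_3$ there. Covering at $\omega_3$ now gives a slalom covering $j\mapsto b_j$.

Thus densely many $b$ force that some specific slalom $\varphi$ covers this map. Such a $b$ lies below $\bigvee(T_j\cap\varphi(j))$ for every $j$, so it tames every $A_j$.

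If $b$ did not tame $A$, we could choose $a_\xi\in A$ for $\xi<\omega_2$ with $b\wedge a_\xi\not\le\bigvee_{\eta<\xi}a_\eta$. All the $a_\xi$ lie in one $A_j$, contradicting that $b$ tames $A_j$. ∎

## 4. Proof of Theorem B

### Two reductions

**Lemma 4.1.** *Suppose $V$ is a proper extension of $W[c]$, the poset $Q\in W$ is ssp in $V$, and $\lambda$ is an uncountable cardinal of $W$ with $(2^\lambda)^W<\omega_2^V$. Then $Q$ has covering at $\lambda$ in $W$.*

*Proof.* The set $S_\lambda\subseteq[\Lambda]^\omega$ is stationary in $V$, where $|\Lambda|=\aleph_1$. Modulo clubs it is therefore a stationary subset of $\omega_1$. So if $H\subseteq Q$ is generic over $V$, then $S_\lambda$ is stationary in $V[H]$, and hence in $W[H][c]$. Apply Theorem 2.1. ∎

Shrinking antichains by a covering argument, as in the next lemma, is an idea also used in [10].

**Lemma 4.2.** *Let $V\supseteq W$ satisfy $\mathrm{MM}(\omega_1)$, and put $\kappa=\omega_2^V$. Let $Q\in W$ be ssp in $V$, with completion $B$ in $W$. Suppose $q_0\in Q$ satisfies:*

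- *(i) $q_0$ forces over $V$ that every subset of $Q$ of size at most $\aleph_1$ is contained in some $Y\in W$ with $|Y|^W<\kappa$.*
- *(ii) In $W$, every subset of $B$ of size less than $\kappa$ lies in a closed subalgebra of size less than $\kappa$ whose taming elements are dense below $q_0$.*

*Then $\mathrm{FA}(Q)$ holds in $V$.*

*Proof.* Work in $V$. Given $\aleph_1$ dense sets, choose a maximal antichain inside each. Enlarge this collection to a family $\mathcal T$ of at most $\aleph_1$ maximal antichains, any two of which have a common refinement in $\mathcal T$. It suffices to find pairwise compatible $a_T\in T$ for $T\in\mathcal T$. Indeed, if $T'$ refines $T$ then $a_{T'}\le a_T$, so these conditions generate a filter.

By (i), there are $q\le q_0$ and $Y\subseteq Q$ in $W$, with $|Y|^W<\kappa$, such that $q$ forces the generic filter to meet every $T\in\mathcal T$ inside $Y$. So every member of $T\setminus Y$ is incompatible with $q$. By (ii), take a closed $A\supseteq Y$ of size less than $\kappa$ and some $b\le q$ taming it.

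In $W$, the algebra $A{\restriction}b$ is a complete subalgebra of $B{\restriction}b$. The projection map shows that $(A{\restriction}b)^+$ is still a regular suborder of $(B{\restriction}b)^+$ in $V$. It is therefore ssp in $V$, and it has size at most $\aleph_1$ there.

For $T\in\mathcal T$, the set $\{a\wedge b:a\in T\}\setminus\{0\}$ is a maximal antichain of $(A{\restriction}b)^+$. By $\mathrm{MM}(\omega_1)$, one filter meets all these antichains. This gives the required $a_T$. ∎

### The iteration for $\mathrm{MM}(\omega_1)$

**Fact 4.3** ([4, Theorem 1.1 and Section 3]; [12, VIII.2.4]). *Assume CH and $2^{\aleph_1}=\aleph_2$. There is a proper, $\aleph_2$-cc, countable support iteration $R$ of length $\omega_2$ and size $\aleph_2$ which forces $\mathrm{MM}(\omega_1)$. Its iterands, and hence its initial segments $R_\beta$ for $\beta<\omega_2$, satisfy the $\omega_2$-properness isomorphism condition.*

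We need only the following consequence of that condition. Let $\chi$ be large and regular, and let $<$ well-order $H(\chi)$. Let $N,N'\prec(H(\chi),\in,<,R_\beta)$ be countable, and let $\alpha<\alpha'<\omega_2$ satisfy
$$\alpha\in N,\quad\alpha'\in N',\quad N\cap\omega_2\subseteq\alpha',\quad N\cap\alpha=N'\cap\alpha'.$$
Suppose $\pi:N\to N'$ is an isomorphism which fixes $N\cap N'$ pointwise and sends $\alpha$ to $\alpha'$. Then every $p\in R_\beta\cap N$ is compatible with $\pi(p)$.

**Lemma 4.4.** *Let $R$ be this iteration in a model $M$. Then $R$ is $\aleph_2$-cc in every extension $U$ of $M$ with the same $\omega_1$ and $\omega_2$.*

*Proof.* Work in $U$, and let $p_\alpha\in R$ for $\alpha<\omega_2$. Fodor's lemma gives $\beta<\omega_2$ and a stationary set $E\subseteq\omega_2\setminus\beta$ of ordinals of cofinality $\omega_1$ such that, for $\alpha<\alpha'$ in $E$,
$$\operatorname{supp}(p_\alpha)\cap\alpha\subseteq\beta,\qquad\operatorname{supp}(p_\alpha)\subseteq\alpha'.$$
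These supports are disjoint above $\beta$. So it suffices to find two compatible restrictions $p_\alpha{\restriction}\beta$.

In $M$, fix $K\prec(H(\chi)^M,\in,<,R_\beta)$ of size $\aleph_2$ with $\omega_2\cup R_\beta\subseteq K$, and a bijection $k:\omega_2\to K$. For $\alpha\in E$, choose a countable $N_\alpha\prec K$ belonging to $M$, closed under $k$ and $k^{-1}$, and containing $\alpha$ and $p_\alpha{\restriction}\beta$.

By Fodor's lemma and CH in $M$, we may shrink $E$ so that $N_\alpha\cap\alpha$ is a fixed set $x$, and $N_\alpha\cap\omega_2\subseteq\alpha'$ for $\alpha<\alpha'$ in $E$. Then $N_\alpha\cap N_{\alpha'}=k[x]$.

Expand $N_\alpha$ by constants for $\alpha$, for $p_\alpha{\restriction}\beta$, and for the elements of $k[x]$. By CH, $M$ has only $\aleph_1$ isomorphism types of such structures. So two of them are isomorphic in $M$, and the corresponding restrictions are compatible. ∎

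### The model

In $W$, put $\mu=\beth_{\omega_3}$ and $\kappa=\mu^+$. Note that $\mu^{\aleph_1}=\mu$. Force in three steps.

1. Add a Cohen real $c$, and then force with $\mathrm{Col}(\omega_1,\mu)^{W[c]}$. This two-step forcing has a dense subset of size $\mu$. The resulting model $W_1$ satisfies CH and $\omega_2=\kappa$.
2. If $2^{\aleph_1}>\aleph_2$ in $W_1$, force with $\mathrm{Col}(\omega_2,2^{\aleph_1})$. Otherwise do nothing. Call the result $W_2$.
3. Force over $W_2$ with $R$, obtaining $V=W_2[G]$.

The model $V$ is a proper extension of both $W$ and $W[c]$. It satisfies $\mathrm{MM}(\omega_1)$ and $\omega_2=\kappa$. We verify the hypotheses of Lemma 4.2 for each part of the theorem.

**Part (1).** Let $Q\in W$ be proper in $V$, and hence in $W[c]$. By Theorem A, choose $q_0$ such that $Q{\restriction}q_0$ is $\aleph_2$-cc in $W$. Then $q_0$ tames every subalgebra of $B$, and (ii) follows from $\mu^{\aleph_1}=\mu$.

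Neither forcing of size less than $\kappa$ nor ${<}\kappa$-closed forcing destroys the $\kappa$-cc. So $Q{\restriction}q_0$ is $\kappa$-cc in $W_2$. Let $H\ni q_0$ be generic over $V$. Then $W_2[H]$ has the same $\omega_1$ and $\omega_2$ as $W_2$, so $R$ is $\kappa$-cc there by Lemma 4.4.

Thus $V[H]=W_2[H][G]$ arises from $W_2$ by two $\kappa$-cc extensions. Any subset of $Q$ of size at most $\aleph_1$ in $V[H]$ is therefore contained in one of size at most $\aleph_1$ in $W_2$. That set belongs to $W_1$, so it is contained in a set in $W$ of size at most $\mu$. This proves (i).

**Part (2).** Suppose $0^\sharp$ does not exist. Then $2^\mu=\kappa$ in $W$, so $W_2=W_1$. Let $Q\in W$ be ssp in $V$, and let $q_0$ be any condition. By Lemma 4.1, $Q$ has covering at every uncountable $\lambda<\mu$. Lemma 3.3 gives (ii).

Let $H\subseteq Q$ be generic over $V$. By covering below $\mu$, the ordinal $\mu$ is a singular cardinal in $W[H]$. By Jensen's theorem, its successor there is $(\mu^+)^L=\kappa$.

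The model $W_1[H]$ is an extension of $W[H]$ by forcing of size $\mu$, so $\kappa$ is still a cardinal in it. Also $\omega_1$ is preserved, because $Q$ is ssp in $V$. By Lemma 4.4, $\kappa$ is a cardinal in $V[H]$.

Apply Jensen's theorem in $V[H]$, using a well-ordering of $Q$ from $W$. Any subset of $Q$ of size at most $\aleph_1$ is contained in some $Y\in W$ of size at most $\aleph_1$ in $V[H]$. Since $\kappa$ is preserved, $|Y|^W<\kappa$. This proves (i), and with it Theorem B. ∎

## 5. Proof of Theorem C

**Lemma 5.1.** *For any poset $Q$, the statement $\mathrm{FA}(Q)$ is preserved by $\omega_1$-preserving forcing of size at most $\aleph_1$, and by adding any number of Cohen reals.*

*Proof.* Let $K$ be the forcing, and let $\dot D_\alpha$ $(\alpha<\omega_1)$ be $K$-names for dense open subsets of $Q$. For $k\in K$, the set
$$E_{\alpha,k}=\{q:\exists k'\le k\ \ k'\Vdash q\in\dot D_\alpha\}$$
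is dense in $Q$. If $|K|\le\aleph_1$, some filter meets all these sets, and it is forced to meet every $\dot D_\alpha$.

Now let $K=\mathrm{Fn}(\theta,2)$ with $\theta>\omega_1$, and let $K_0=\mathrm{Fn}(\omega_1,2)$. An injection $\iota:\omega_1\to\theta$ induces a complete embedding $k\mapsto\iota k$ of $K_0$ into $K$. A $Q$-generic filter $H$ meets every $E_{\alpha,k}$. Closing off in $\omega$ steps in $V[H]$, we obtain an injection $\iota:\omega_1^V\to\theta$ such that
$$\forall\alpha\ \forall k\in K_0\ \exists k'\in K_0\ \exists q\in H\quad(k'\le k\ \text{ and }\ \iota k'\Vdash q\in\dot D_\alpha).\tag{2}$$

Fix a $Q$-name for $\iota$. For each $\alpha$ and $k\in K_0$, densely many $q$ have the following property: for some $k'\le k$, the condition $q$ decides $\iota$ on $\operatorname{dom}k'$, and the resulting $\iota k'$ forces $q\in\dot D_\alpha$.

Take a filter $H\in V$ meeting these $\aleph_1$ dense sets. It determines an injection $\iota\in V$ satisfying (2). Any $K$-generic filter pulls back under $\iota$ to a $K_0$-generic filter. So $H$ is forced to meet every $\dot D_\alpha$. ∎

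Consequently the conclusions of Theorem B pass from $V$ to any extension by Cohen reals, or by a proper poset of size $\aleph_1$. Adding $\theta$ Cohen reals, where $\theta^{\aleph_0}=\theta$ in $V$, gives $\mathfrak c=\theta$.

To make grMA fail, start with $W=L$ and add a club to $\omega_1$ over $V$. We use the version of Baumgartner's forcing from [1]. A condition consists of finitely many points of $\omega_1$ and finitely many intervals $(\alpha,\beta]$, with $\beta<\omega_1$, containing none of those points. Conditions are ordered by reverse inclusion. The points of the generic filter form a club $C$.

Let $N\prec H(\chi)$ be countable and put $\delta_0=N\cap\omega_1$. We can add $\delta_0$ as a point to any condition in $N$. If $\delta_0$ is a point of $r$, then $r$ is compatible with every extension in $N$ of the part of $r$ below $\delta_0$. So the forcing is proper. It has size $\aleph_1$, so $V[C]$ satisfies grPFA, grMM and $\mathfrak c\ge\aleph_2$.

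Since $\omega_1=\omega_1^L$, there is in $L$ a sequence of increasing cofinal maps $\eta_\delta:\omega\to\delta$, for limit $\delta<\omega_1$.

**Claim.** *For every $x\in\omega^\omega\cap V[C]$ and all sufficiently large limit $\delta\in C$, there are infinitely many $n$ with $C\cap(\eta_\delta(n),\eta_\delta(x(n))]=\emptyset$.*

*Proof.* Take $N$ containing a given condition and a name $\dot x$, and add the point $\delta_0=N\cap\omega_1$ to that condition. Let $r$ be any further extension having a limit ordinal $\delta>\delta_0$ as a point. Take any $n$ for which $\eta_\delta(n)$ exceeds all points of $r$ below $\delta$.

Inside $N$, extend the part of $r$ below $\delta_0$ to decide $\dot x(n)=m$. The union with $r$ is a condition with no point in $(\eta_\delta(n),\eta_\delta(m)]$. If this interval is nonempty, add it to the condition. The claim follows by density. ∎

Suppose $V[C]$ is a ccc extension of $W'$. Then $W'$ contains the maps $\eta_\delta$ and a club $C'\subseteq C$. For each limit point $\delta$ of $C'$, define in $W'$
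$$h_\delta(n)=\min\{m:C'\cap(\eta_\delta(n),\eta_\delta(m)]\ne\emptyset\}.$$
By the claim, no real of $V[C]$ eventually dominates all the $h_\delta$.

Hechler forcing as computed in $W'$ is $\sigma$-centred, hence ccc in $V[C]$. The forcing axiom for it would give such a dominating real. So no $W'$ witnesses grMA. ∎

## 6. Proof of Theorem D

### Upper bound

Let $\kappa$ be inaccessible in $L$. Following Shelah [12, III.4.3], force over $L$ with a countable support iteration $P$ of length $\kappa$, whose iterands are proper and of size less than $\kappa$. Use Cohen forcing and each $\mathrm{Col}(\omega_1,\lambda)$, $\lambda<\kappa$, cofinally often. Also consider each name in $L_\kappa$ for a poset cofinally often, and use it if it is proper at that stage. Then $V=L[G]$ is proper over every $L[G_\alpha]$, and $\omega_2^V=\kappa$.

An ssp poset on $\omega_1$ in $V$, together with $\aleph_1$ dense sets, appears at some intermediate stage. At every later stage it preserves stationary subsets of $[\lambda]^\omega$ for $\lambda<\kappa$, as in Lemma 4.1. So it is proper at those stages and is eventually used. Hence $V\models\mathrm{MM}(\omega_1)$.

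Let $Q\in L[a]$ be ssp in $V$, where $a\subseteq\omega_1$. Choose $\alpha$ such that $a\in W=L[G_\alpha]$ and the next iterand is Cohen forcing. By Lemma 4.1, $Q$ has covering in $W$ at every uncountable $\lambda<\kappa$. Since $\kappa$ is inaccessible in $W$, Lemma 3.1 gives hypothesis (ii) of Lemma 4.2.

Let $H\subseteq Q$ be generic over $V$. Then $\kappa$ is a cardinal in $W[H]$, and it is regular there by Jensen's theorem. Given $\kappa$ conditions of $P/G_\alpha$ in $W[H]$, Fodor's lemma gives $\kappa$ many whose supports are disjoint above some $\beta\in(\alpha,\kappa)$. Since $|P_\beta|<\kappa$, two of them agree below $\beta$, and these are compatible. So $\kappa$ is a cardinal in $V[H]$. Jensen's theorem gives (i) as before, and Lemma 4.2 gives $\mathrm{FA}(Q)$.

### Lower bound

We adapt to finite conditions the argument of [6] that MM puts closed copies of $\omega_1$ into stationary sets.

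Suppose $\omega_2$ is not inaccessible in $L$, so that $\omega_2=(\nu^+)^L$ for some $\nu$. Choose $a\subseteq\omega_1$ such that $M=L[a]$ computes $\omega_1$ and $\omega_2$ correctly. Let $\langle C_\alpha\rangle$ be a $\square_\nu$-sequence of $L$. For some $\gamma\le\nu$, the set
$$E=\{\alpha<\omega_2:\operatorname{cf}\alpha=\omega,\ \operatorname{otp}C_\alpha=\gamma\}\in M$$
is stationary in $V$. It contains at most one limit point of each $C_\beta$. So it contains no closed copy of $\omega_1$.

Put $\mathcal H=H(\omega_2)^M$, which has size $\aleph_2$ in $M$. Let $\mathcal S$ be the set of countable $X\prec\mathcal H$ in $M$ with $\sup(X\cap\omega_2)\in E$.

$(*)$ *For every stationary $S\subseteq\omega_1$ in $V$, stationarily many countable $N\prec H(\chi)$ satisfy $N\cap\omega_1\in S$ and $N\cap\mathcal H\in\mathcal S$.*

To see this, take an elementary submodel $K$ of any given expansion of $H(\chi)$, of size $\aleph_1$, with $K\cap\omega_2\in E$. We may assume $K$ contains a bijection $\omega_2\to\mathcal H$ from $M$. Then $K\cap\mathcal H$ belongs to $M$ and has a continuous filtration by countable sets there. So club many countable $N\prec K$ have $N\cap\mathcal H\in\mathcal S$, which proves $(*)$. From now on, all such $N$ contain the relevant parameters.

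A *chain* is a continuous $\in$-chain $\langle X_\xi:\xi\le\beta\rangle\in M$ of members of $\mathcal S$, with $\beta<\omega_1$. We show by induction on $\beta$ that every shorter chain end-extends to one with last index $\beta$.

At successor steps this follows from $(*)$, and the new model can contain any prescribed element of $\mathcal H$. For limit $\beta$, take $N$ as in $(*)$ containing the chain, with $\beta\le N\cap\omega_1$, and put $X=N\cap\mathcal H$. In $M$, build successive end-extensions belonging to $X$, whose lengths converge to $\beta$ and whose models exhaust $X$. Each step is possible by the induction hypothesis and the elementarity of $N$. Then put $X_\beta=X$.

Taking $\beta=\delta=N\cap\omega_1$, the same argument shows that every chain in $N$ end-extends to one with $X_\delta=X$.

Let $Q\in M$ consist of the finite partial functions contained in a chain, ordered by reverse inclusion. For $N$, $X$, $\delta$ as above and $p\in Q\cap N$, the function $q=p\cup\{(\delta,X)\}$ is thus a condition.

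If $r\le q$, then $r{\restriction}\delta\in N$. Moreover, any $r'\le r{\restriction}\delta$ in $N$ is compatible with $r$: take a chain in $N$ containing $r'$, extend it to reach $X$ at $\delta$, and continue with a chain containing $r$. So $q$ is $N$-generic. By $(*)$, $Q$ is ssp in $V$.

Enumerate each member of $\mathcal S$ in order type $\omega$. For each $\xi<\omega_1$, densely many $p$ have $\xi\in\operatorname{dom}p$. For limit $\xi$ and $n<\omega$, densely many $p$ put the $n$-th element of $p(\xi)$ into some $p(\eta)$ with $\eta<\xi$. A filter meeting these sets gives a continuous $\in$-chain $\langle X_\xi:\xi<\omega_1\rangle$ in $\mathcal S$. The ordinals $\sup(X_\xi\cap\omega_2)$ would then form a closed copy of $\omega_1$ in $E$. Hence $\mathrm{FA}(Q)$ fails. ∎
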